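\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amssymb,amsfonts,amsmath}
\usepackage[margin=1in]{geometry}
\newtheorem{lemm}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{thmS}{Theorem}
\renewcommand{\thethmS}{S\arabic{thmS}}
\newtheorem{thmO}{Theorem}
\renewcommand{\thethmO}{O\arabic{thmO}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\hf}{\tfrac12}
\allowdisplaybreaks

\begin{document}
\title[Splitting in orthogonal and symplectic families]{On the splitting of the mean values of $L$-functions in orthogonal and symplectic families}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bui and Keating conjectured that the moments of quadratic Dirichlet $L$-functions, and of the $L$-functions of weight $2$ newforms of prime level, split into the moments of a partial Euler product of length $X$ and those of a partial Hadamard product. They verified this for two moments in the first family and four in the second, when $X\ll(\log Q)^{2-\delta}$ and $Q$ is the size of the conductor. We prove the third moment case for quadratic $L$-functions unconditionally. We prove the fourth moment case on the Generalized Riemann Hypothesis (GRH), and unconditionally outside a thin set of characters. On GRH we extend the first three moments in both families to the whole range $X=Q^{o(1)}$, and we show that this range is best possible by finding the first correction when $X$ is a small power of $Q$.
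\end{abstract}
\maketitle

\section{Introduction}

The leading constant in a moment of a family of $L$-functions is believed to be the product of an arithmetical factor and a factor which depends only on the symmetry type. We are concerned with the origin of this factorization in two families.

The \emph{symplectic family} consists of the functions $L(s,\chi_{8d})$, with $d$ odd and square-free and $0<d\le D$. We write $\av{\cdot}$ for the uniform average over these $d$, and put $Q=D$. The \emph{orthogonal family} consists of the functions $L(f,s)=\sum\lambda_f(n)n^{-s}$, with $f$ a primitive Hecke eigenform of weight $2$ and prime level $q$. Here $\av{A}=\sum_fA_f/4\pi(f,f)$ is the harmonic average, and $Q=q$. In either family $L$ denotes the value at $s=1/2$, and
\[
B=\frac{k(k\pm1)}2,
\]
the upper sign referring to the symplectic family.

Using random matrix theory, Keating and Snaith \cite{KS} conjectured that
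\begin{equation}\label{mom}
\av{L^k}\sim a_kg_k(\log Q)^B .
\end{equation}
We normalize the arithmetical factor $a_k$ as in \cite{BK}; see \eqref{ak} below. The values of the random matrix factor $g_k$ for $k=1,2,3,4$ are then
\[
\frac1{\sqrt2},\ \frac1{12},\ \frac1{720\sqrt2},\ \frac1{1209600}\qquad\text{and}\qquad
\frac1{\sqrt2},\ \frac12,\ \frac1{12\sqrt2},\ \frac1{1440}
\]
in the symplectic and the orthogonal family respectively. For these four values of $k$, \eqref{mom} is a theorem. In the symplectic family it is due to Jutila \cite{J} for $k=1,2$, to Soundararajan \cite{S1} for $k=3$ (see also Young \cite{Y}), and to Shen and Stucky \cite{SS} for $k=4$. In the orthogonal family it is due to Duke \cite{D}, Duke, Friedlander and Iwaniec \cite{DFI}, Iwaniec and Sarnak, and Kowalski, Michel and VanderKam \cite{KMV}; see \cite[Section 1]{BK}.

Gonek, Hughes and Keating \cite{GHK} explained the corresponding factorization for the Riemann zeta function by a hybrid Euler--Hadamard product, and Bui and Keating \cite{BK} carried this over to our two families. Define $b(n)$ on prime powers by $-L'/L(s)=\sum\Lambda(n)b(n)n^{-s}$, and put
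\[
P_X=\exp\bigg(\sum_{n\le X}\frac{\Lambda(n)b(n)}{\sqrt n\log n}\bigg),\qquad Z_X=LP_X^{-1}.
\]
Up to a factor $1+O((\log X)^{-2})$, $Z_X$ is a product over the zeros in which those within $O(1/\log X)$ of the central point dominate. Bui and Keating showed that
\begin{equation}\label{P}
\av{P_X^k}\sim a_k(e^\gamma\log X)^B
\end{equation}
for $k\geq0$, when $X\to\infty$ and $X\ll(\log Q)^{2-\delta}$. In the same range they conjectured that
\begin{equation}\label{Z}
\av{Z_X^k}\sim g_k\bigg(\frac{\log Q}{e^\gamma\log X}\bigg)^B,
\end{equation}
and that the moments split,
\begin{equation}\label{split}
\av{L^k}\sim\av{P_X^k}\av{Z_X^k}.
\end{equation}
Clearly \eqref{mom}, \eqref{P} and \eqref{Z} imply \eqref{split}. They proved \eqref{Z} for $k=1,2$ in the symplectic family and for $k=1,2,3,4$ in the orthogonal family.

We know of no later improvement in these families. Over function fields, Bui and Florea \cite{BF} treated the first three symplectic moments in the analogous range of $X$. For the zeta function, Heap \cite{He} extended the splitting of the second and fourth moments to $X\le10^{-4}(\log T\log\log T)^2$. On the Riemann Hypothesis he reached $X\le(\log T)^{\sqrt6-\epsilon}$ and $X\le(\log T)^{\sqrt5-\epsilon}$ respectively.

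Here we treat the third and fourth symplectic moments, so that splitting is obtained in every case in which \eqref{mom} is known, subject to GRH in the last of them. For $k\le3$ we also determine, on GRH, how large $X$ may be.

\section{Statement of results}

Throughout, $X$ and $Q$ tend to infinity, and
\[
\theta=\frac{\log X}{\log Q}.
\]
GRH refers to the quadratic Dirichlet $L$-functions in the symplectic case, and to the functions $L(f,s)$ in the orthogonal case.

\subsection{Symplectic family.}

We begin with the third moment.

\begin{thmS}\label{S1}
There is an absolute constant $c>0$ such that \eqref{P}, \eqref{Z} and \eqref{split} hold for $k=1,2,3$ when $X\le c(\log D\log\log D)^2$. In particular,
\[
\av{Z_X^3}\sim\frac1{720\sqrt2}\bigg(\frac{\log D}{e^\gamma\log X}\bigg)^6 .
\]
\end{thmS}

Let $\G$ be the set of members of the family for which $|\log P_X|\le\frac14\log\log Q$.

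\begin{thmS}\label{S2}
Suppose that $X\le(\log D)^9$. For every $K$, the set $\G$ omits only $O_K(D(\log D)^{-K})$ values of $d$, and
\[
\av{Z_X^4\mathbf 1_\G}\sim\frac1{1209600}\bigg(\frac{\log D}{e^\gamma\log X}\bigg)^{10}.
\]
If $X\le(\log\log D)^2$, or if GRH is true, then \eqref{P}, \eqref{Z} and \eqref{split} hold for $k=4$.
\end{thmS}

For the first three moments we can take $X$ up to a power of $D$.

\begin{thmS}\label{S3}
Assume GRH, and let $k=1,2$ or $3$. There is a constant $\theta_0>0$ such that, uniformly for $X\le D^{\theta_0}$,
\begin{align*}
\av{P_X^k}&=a_k(e^\gamma\log X)^B\big(1+O(\theta^2)+o(1)\big),\\
\av{Z_X^k}&=g_k\bigg(\frac{\log D}{e^\gamma\log X}\bigg)^B\big(1+k^2(k+1)\theta+O(\theta^2)+o(1)\big).
\end{align*}
In this range, therefore, \eqref{split} holds if and only if $X=D^{o(1)}$.
\end{thmS}

The next result explains why Theorem \ref{S1} stops where it does, and why Theorem \ref{S3} needs a hypothesis on the zeros.

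\begin{thmS}\label{S4}
{\rm(i)} Let $k>0$ and $C>k^{-2}$. If \eqref{P} holds with $X=C(\log D\log\log D)^2$, then for all large $d$ there is a prime $p\le C(\log d\log\log d)^2$ with $\chi_{8d}(p)=-1$.

{\rm(ii)} Let $A>2$. If \eqref{P} and \eqref{Z} hold with $k=2$ and $X=(\log D)^A$, then every $L(s,\chi_{8d})$ with $L(\hf,\chi_{8d})\neq0$ is free of zeros in $\Re s>1/2+1/A$.
\end{thmS}

\subsection{Orthogonal family.}

In this family we enlarge the range of $X$ for each of the four moments treated in \cite{BK}.

\begin{thmO}\label{O1}
There is an absolute constant $c>0$ such that \eqref{P}, \eqref{Z} and \eqref{split} hold for $k=1,2,3$ when $X\le c(\log q\log\log q)^2$.
\end{thmO}

\begin{thmO}\label{O2}
Assume GRH. Then \eqref{P}, \eqref{Z} and \eqref{split} hold for $k=4$ when $X\le(\log q)^9$.
\end{thmO}

\begin{thmO}\label{O3}
Assume GRH, and let $k=1,2$ or $3$. There is a constant $\theta_0>0$ such that, uniformly for $X\le q^{\theta_0}$,
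\begin{align*}
\av{P_X^k}&=a_k(e^\gamma\log X)^B\big(1+O(\theta^2)+o(1)\big),\\
\av{Z_X^k}&=g_k\bigg(\frac{\log q}{e^\gamma\log X}\bigg)^B\big(1+k^2(k-1)\theta+O(\theta^2)+o(1)\big).
\end{align*}
In this range, therefore, \eqref{split} holds if $X=q^{o(1)}$, and for $k=2,3$ only then.
\end{thmO}

\noindent\textit{Remark}. The conjectures of \cite{BK} remain open for general $k$. For $k=4$ we fall short in two respects. We cannot remove the set $\G$ from Theorem \ref{S2} unconditionally throughout $X\ll(\log D)^{2-\delta}$. Nor can we reach $X=Q^{o(1)}$ on GRH, because for such $X$ our control of the primes just below $X$ requires $k<\pi$.\medskip

\noindent\textit{Remark}. As in the theorems of \cite{BK}, we work with $LP_X^{-1}$ in place of the product over zeros. The two are interchangeable when $k$ is even, and on GRH, since then $L\ge0$. In general the product over zeros equals $Le^{-R}$ times a factor $1+o(1)$ which is constant on the family, where $R=\log P_X+o(1)$ is a smoothed form of $\log P_X$. The proof of Theorems \ref{S1} and \ref{O1} applies to $R$ without change.\medskip

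Several of the ideas that we use come from earlier work. Bounding $\log L$ by a sum over primes of adjustable length is due to Soundararajan \cite{S2}, and truncating the exponential series block by block to Harper \cite{Ha} and to Radziwi\l\l\ and Soundararajan \cite{RS}. Heap \cite{He} applied both to the hybrid product, and also bounded $\log P_X$ in terms of the zeros. Our twisted moments of quadratic $L$-functions follow the method of \cite{S1}. For $k=4$ we first shorten the approximate functional equation, as in \cite{SY}, \cite{Li} and \cite{SS}. Poisson summation was combined with GRH to treat long sums over primes by \"Ozl\"uk and Snyder \cite{OS} and by Gao \cite{Ga}.

Section 3 contains the lemmas common to the two families and states three propositions. These are proved for the symplectic family in Section 4 and for the orthogonal family in Section 5. The theorems are deduced in Section 6.

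\section{Preliminaries}

We take $k>0$ to be fixed and $\theta$ to be sufficiently small in terms of all fixed parameters, and we put $\ell=1/\theta$. The letters $C$ and $c$ denote positive constants which may change from line to line, and $\tau(n)$ is the divisor function.

\subsection{The random model.}

Let $\lambda(n)$ be $\chi_{8d}(n)$ or $\lambda_f(n)$, and put $x_p=\lambda(p)$. The Euler factor $L_p(s)$ is $(1-x_pp^{-s})^{-1}$ in the symplectic family, and $(1-x_pp^{-s}+p^{-2s})^{-1}$, for $p\neq q$, in the orthogonal family.

We write $\E$ for the expectation when the $x_p$ are replaced by independent random variables, as follows. In the symplectic case $x_2=0$, and for odd $p$ we have $x_p=0$ with probability $1/(p+1)$, the values $\pm1$ being equally likely. In the orthogonal case $x_p$ has the Sato--Tate distribution. Put $\|F\|=(\E|F|^2)^{1/2}$. The constants of \cite{BK} are
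\begin{equation}\label{ak}
a_k=2^{\mp k/2}\prod_p\Big(1-\frac1p\Big)^B\E L_p(\hf)^k .
\end{equation}
A \emph{polynomial of length $N$} is a linear combination of the $\lambda(n)$ with $n\le N$. Lengths multiply when polynomials are multiplied.

\begin{lemm}\label{short}
A polynomial $F$ of length $N$ can be written as $\sum_{n\le N}c_n\lambda(n)$ with $\sum|c_n|\le N^{3/2}\|F\|$. If $N\le Q^{1/20}$, then $\av{|F|^2}=(1+O(Q^{-1/4}))\|F\|^2$.
\end{lemm}
\begin{proof}
In the orthogonal model the $\lambda(n)$ are orthonormal. In the symplectic model the functions $1$, $x_p\sqrt{1+1/p}$ and $((p+1)x_p^2-p)/\sqrt p$ are orthonormal. Their products are indexed by the odd cube-free $n$. Those with $n\le N$ span the polynomials of length $N$, and the coefficients of the one with index $n$ have absolute sum at most $n$. Cauchy's inequality gives the first claim.

The second follows from $\av{\lambda(m)\lambda(n)}=\E\lambda(m)\lambda(n)+O(mnQ^{-1/2})$. This is elementary for the characters $\chi_{8d}$, and is a weak form of \cite[Lemma 4]{BK} for the forms $f$.
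\end{proof}

\begin{lemm}\label{euler}
Let $L_X=\prod_{p\le X}L_p(\hf)$. Then
\[
\E P_X^k\sim\frac{\E L_X^k}{\E(L_X^kP_X^{-k})}\sim a_k(e^\gamma\log X)^B .
\]
\end{lemm}
\begin{proof}
Write $P_X=\prod_{p\le X}P_{X,p}$ and $L_p(\hf)=P_{X,p}e^{\varepsilon_p}$. Then $\varepsilon_p\ll\min(p^{-1},X^{-1/2})$. The covariances of $P_{X,p}^k$ and $e^{k\varepsilon_p}$ are $\ll p^{-1/2}\min(p^{-1},X^{-1/2})$, so they have sum $o(1)$. This gives the first relation.

For $p\le\sqrt X$ we have $\varepsilon_p\ll\min(p^{-3/2},X^{-1/2})$, and for $p>\sqrt X$ we have $\E\varepsilon_p=\pm1/2p+O(p^{-3/2})$. Hence $\E(L_X^kP_X^{-k})\to2^{\pm k/2}$, and Mertens' theorem gives the second relation.
\end{proof}

A \emph{prime sum} is a polynomial
\[
R=\sum_nv(n)\frac{\Lambda(n)b(n)}{\sqrt n\log n},
\]
with $v(n)$ real and $v(n)\ll1$. We put $\mu(R)=1+\sum_p(|v(p)|+|v(p^2)|)/p$.

A \emph{tilt} is a distribution, with expectation $\E^*$, under which the $x_p$ are independent, lie in the same ranges as before, and satisfy $\E^*x_p\ll p^{-1/2}$. For example, a density proportional to $e^{R}$ defines a tilt. Under any tilt, $R=\sum_pv(p)(x_p-\E^*x_p)/\sqrt p+O(\mu)$, where $\mu=\mu(R)$. So Hoeffding's inequality gives
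\begin{equation}\label{hoef}
\E^*e^{tR}\le e^{C\mu(|t|+t^2)},\qquad\E^*R^{2r}\le\big(C\mu(\mu+r)\big)^r .
\end{equation}
Next let $t\geq0$ and $t_p=\min(1,t\log p)$. Suppose that $\varepsilon_p$ is a function of $x_p$ of the form $\alpha_px_p/\sqrt p+O(t_p/p)$, with complex constants $\alpha_p\ll t_p$. Since $|1+\varepsilon|\le1+\Re\varepsilon+|\varepsilon|^2/2$, we have
\begin{equation}\label{abs}
\E^*\prod_{p\le X}|1+\varepsilon_p|\le\exp\Big(C\sum_{p\le X}\frac{t_p}p\Big)\ll(1+t\log X)^C .
\end{equation}

\subsection{Truncating the Euler product.}

Fix a smooth probability density $\varrho$ supported in $[0,1]$. For $Y\ge2$ let $\Pi(y,Y)$ be the prime sum with
\[
v(n)=\int\varrho(\alpha)\mathbf 1_{n\le y^{1-\alpha/Y}}\,d\alpha,
\]
and let $\Pi(y)=\Pi(y,2)$. Put
\[
y_j=X^{2^{-j}},\qquad\ell_j=2^j\ell,\qquad m_j=\lceil\ell_j^{3/4}\rceil,
\]
\[
\Pi_0=\log P_X,\qquad\Pi_j=\Pi(y_j)\quad(j\ge1),\qquad\Sigma_j=\Pi_j-\Pi_{j+1}.
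\]
If $j_0$ is the least index with $y_{j_0}<2$, then $\Pi_j=0$ for $j\ge j_0$. The prime sum $\Sigma_j$ is supported on $y_{j+2}<n\le y_j$, so $\mu(\Sigma_j)\ll1$. The functions $v$ belonging to the $\Sigma_j$ are non-negative and have sum at most $1$.

Let $T_m(t)=\big(\sum_{i\le m}(t/2)^i/i!\big)^2$. Comparing Taylor coefficients, we have for any $\delta>0$
\begin{equation}\label{taylor}
|e^t-T_m(t)|\le\sum_{i>m}\frac{|t|^i}{i!}\le(1+\delta)^{-m}e^{(1+\delta)|t|}.
\end{equation}
Put $M_j^\pm=T_{m_j}(\pm k\Sigma_j)$. A product of these over distinct $j$ is the square of a real polynomial of length at most $\prod_{j<j_0}y_j^{m_j}=Q^{O(\theta^{1/4})}$.

\begin{lemm}\label{trunc}
Let $I$ be a set of indices, and write $\prod_{j\in I}M_j^\pm=(1+\rho)\prod_{j\in I}e^{\pm k\Sigma_j}$. For any tilt and any fixed $a\ge1$ we have $(\E^*|\rho|^a)^{1/a}\ll2^{-m_0}$.
\end{lemm}
\begin{proof}
By \eqref{taylor} with $\delta=1$,
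\[
|\rho|\le\prod_{j\in I}\big(1+2^{-m_j}e^{3k\Sigma_j}+2^{-m_j}e^{-3k\Sigma_j}\big)-1 .
\]
We multiply out. By \eqref{hoef}, a term involving the indices in $I'$ has $L^a$ norm at most $\prod_{j\in I'}C2^{-m_j}$. The total is at most $\prod_j(1+2C2^{-m_j})-1\ll2^{-m_0}$.
\end{proof}

By a \emph{weight} we mean one of the polynomials $W_j=\prod_{i>j}M_i^+$, with $j\ge0$. A weight involves only the primes $p\le\sqrt X$, and the constant $1$ is a weight. Lemma \ref{trunc} shows that $\E W_j\asymp\E e^{k\Pi_{j+1}}$. For a weight $W$ we put $\av{A}_W=\av{WA}/\E W$ and $\PP_W(\mathcal E)=\av{\mathbf 1_{\mathcal E}}_W$.

\begin{lemm}\label{tail}
Fix $A,K,\epsilon>0$. There is a constant $C$ with the following property. If $W$ is a weight, $R$ is a prime sum of length at most $Q^{A/V}$, and $V\ge C\mu(R)$, then $\PP_W(|R|>\epsilon V)\ll e^{-KV}$.
\end{lemm}
\begin{proof}
Let $W=W_j$ and $r=\lfloor V/40A\rfloor$. Lemma \ref{short} gives $\av{WR^{2r}}\ll\E(WR^{2r})$. We pass to the tilt with density proportional to $e^{k\Pi_{j+1}}$, and apply Cauchy's inequality, Lemma \ref{trunc} and \eqref{hoef}. This gives $\av{R^{2r}}_W\ll(C\mu(\mu+r))^r$, and Markov's inequality completes the proof.
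\end{proof}

\subsection{Three propositions.}

Let $k\le4$ be a positive integer, and write
\[
\omega=(u_1,\dots,u_k,s),\qquad z=\hf(u_1+\dots+u_k)-s .
\]
In the orthogonal case we always take $s=0$, and put $\delta_p=1$ and $\zeta(\omega)=\prod_{i<j}\zeta(1+u_i+u_j)$. In the symplectic case we put
\[
\zeta(\omega)=\prod_{i\le j}\zeta(1+u_i+u_j)\prod_j\frac{\zeta(1+u_j-s)}{\zeta(1+u_j+s)},
\]
and $\delta_2=1$, while for odd $p$
\[
\delta_p=1+x_p\frac{p^s-p^{-s}}{\sqrt p\,(1-1/p)}\quad\text{if }x_p\ne0,\qquad\delta_p=\frac{1-p^{2s-1}}{1-1/p}\quad\text{if }x_p=0 .
\]
Note that $\delta_p=1$ when $s=0$. Let $\zeta_p(\omega)$ be the Euler factor of $\zeta(\omega)$. For a function $F$ of the $x_p$ with $p\le X$, define
\[
w_p(\omega)=\frac{\delta_p}{\zeta_p(\omega)}\prod_jL_p(\hf+u_j),\qquad
\T_\omega(F)=\E\Big(F\prod_{p\le X}w_p(\omega)\Big)\prod_{p>X}\E w_p(\omega).
\]
Expanding the Euler factors, we find that
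\begin{equation}\label{wp}
\E w_p(\omega)=1+O(p^{-3/2})\qquad(\Re u_j\ge-1/100,\ |\Re s|\le1/5).
\end{equation}
So $\T_\omega(F)$ is holomorphic in this region, and $\T_0(1)$ is a positive constant. By Lemma \ref{euler},
\begin{equation}\label{T0}
\frac{\T_0(P_X^{-k})}{\T_0(1)}=\frac{\E(L_X^kP_X^{-k})}{\E L_X^k}\sim\frac1{a_k(e^\gamma\log X)^B}.
\end{equation}
When $|\Re\omega|\le c/\log X$, Cauchy's inequality and Cauchy's integral formula give
\begin{equation}\label{lip}
\T_\omega(F)\ll(\log X)^C\|F\|,\qquad\T_\omega(F)=\T_0(F)+O\big(|\omega|(\log X)^C\|F\|\big).
\end{equation}
In the same way $\T_\omega(1)=\T_0(1)+O(|\omega|)$.

The first proposition gives the twisted moments in a form which allows us to take the leading constant from \eqref{mom}, so that no residues need to be evaluated.

\begin{prop}\label{twist}
Let $k\le3$. There is a complex measure $\nu$, depending on $k$ and $Q$ and supported where $\Re\omega\ll1/\log Q$, with the following properties.
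\begin{enumerate}
\item[(a)] For every $A$, $\int(1+|\omega|\log Q)^A|d\nu|\ll_A(\log Q)^B$.
\item[(b)] For every polynomial $F$ of length $N\le Q^{1/100}$ in the primes $p\leq X$,
\[
\av{L^kF}=\int\T_\omega(F)\,d\nu+O(N^4Q^{-c}\|F\|).
\]
\item[(c)] Uniformly for $0\le t\le1/10$, $\T_0(1)\int Q^{tz}d\nu\sim a_kg_k((1+t)\log Q)^B$.
\end{enumerate}
\end{prop}

\begin{prop}\label{four}
Let $k\le4$ and $X\le(\log Q)^9$. Let $F$ be a polynomial in the primes $p\le X$, of length $\exp(O((\log\log Q)^3))$. Then
\[
\av{\tilde L^kF}=c_k(Q)\T_0(F)+O\big((\log Q)^{B-1/2}\|F\|\big),
\]
where $c_k(Q)\T_0(1)\sim a_kg_k(\log Q)^B$. Here $\tilde L=L$, except for $k=4$ in the symplectic family. In that case $\tilde L$ is a real function of $d$, independent of $F$, with $\av{(L-\tilde L)^4}\ll(\log D)^7$.
\end{prop}

For $k\le3$ this follows from Proposition \ref{twist} and \eqref{lip}, so only $k=4$ needs proof.

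The last proposition concerns the primes just below $X$. For $2\le Y\le X^{2/3}$, let
\[
S_Y=\sum_{X^{1-1/Y}<p\le X}\frac{v(p)x_p}{\sqrt p}
\]
be the part of $\Pi_0-\Pi(X,Y)$ supported on primes. The remaining part is $O(1)$, and $v$ is monotonic with values in $[0,1]$. The Brun--Titchmarsh inequality and the trivial bound give
\begin{equation}\label{edge}
\sum_{X^{1-1/Y}<p\le X}\frac1p\ll\frac1Y,\qquad S_Y\ll1+\frac{\sqrt X\log X}Y .
\end{equation}

\begin{prop}\label{long}
Assume GRH, and fix a small $\epsilon>0$. For every weight $W$,
\[
\PP_W(|S_Y|>\ell)\ll C^\ell\,Y^{-(1-2\epsilon)\ell}.
\]
If $Y\ell\ge X^{\epsilon/20}$, then $Y$ may be replaced by $Y\ell$ on the right.
\end{prop}

It is essential that the exponent here is close to $\ell$, and that no power of $\log Q$ is lost.

\section{Symplectic family}

\subsection{Two lemmas.}

For a square-free integer $h$ of either sign, define a multiplicative function of odd $n$ by
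\[
\J_h(p^\beta;s)=\begin{cases}\big(\frac hp\big)(p^s-p^{-s})/\sqrt p&\text{if $\beta$ is odd,}\\
1-1/p&\text{if $\beta\geq2$ is even and $p\nmid h$,}\\
1-p^{2s-1}&\text{if $\beta\geq2$ is even and $p\mid h$.}\end{cases}
\]
For a Schwartz function $\Psi$ let $\check\Psi(y)=\int\Psi(x)(\cos2\pi xy+\sin2\pi xy)\,dx$, and
\[
\Psi_h(s)=2^s\zeta(2s)\int_0^\infty\check\Psi(y\operatorname{sgn}h)y^{s-1}dy\times\begin{cases}2^{1-2s}-1&\text{if $h$ is odd,}\\1&\text{if $h$ is even.}\end{cases}
\]
These functions decay rapidly on vertical lines. Moreover $\Psi_1(s)$ is holomorphic for $\Re s>0$, and is $O(1/|s|)$ near $0$. If $\Psi$ has compact support in $(0,\infty)$ and Mellin transform $\tilde\Psi$, the integral equals $(2\pi)^{-s}\Gamma(s)(\cos\frac{\pi s}2+\operatorname{sgn}(h)\sin\frac{\pi s}2)\tilde\Psi(1-s)$.

\begin{lemm}\label{poisson}
For $n$ odd and $\sigma>1$,
\[
\sum_{d\ \mathrm{odd}}\Big(\frac{8d}n\Big)\Psi\Big(\frac dD\Big)=\frac D2\bigg(\check\Psi(0)\J_1(n;0)+\sum_h\frac1{2\pi i}\int_{(\sigma)}\Psi_h(s)\J_h(n;s)\frac{ds}{(|h|D)^s}\bigg).
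\]
\end{lemm}
\begin{proof}
By the proof of \cite[Lemma 2.6]{S1}, the left side is
\[
\frac D{2n}\sum_{m\in\mathbb Z}(-1)^mG_m(n)\check\Psi\Big(\frac{mD}{2n}\Big).
\]
By \cite[Lemma 2.3]{S1}, $G_m(n)$ is multiplicative in $n$, and if $p^\alpha\|m$ the only non-zero values of $G_m(p^\beta)$ are the following: $\varphi(p^\beta)$ for even $\beta\le\alpha$; $-p^\alpha$ for even $\beta=\alpha+1$; and $(\frac{m/p^\alpha}p)p^{\alpha+1/2}$ for odd $\beta=\alpha+1$. The term $m=0$ gives the first term in the lemma.

In the other terms write $m=hj^2$, and apply Mellin inversion to $\check\Psi$. The sum over $j$ is an Euler product. The values above give
\[
(1-p^{-2s})p^{\beta(s-1)}\sum_{i\ge0}G_{hp^{2i}}(p^\beta)p^{-2is}=\J_h(p^\beta;s),
\]
and for odd $h$ the sign $(-1)^m$ multiplies the factor at $2$ by $2^{1-2s}-1$.
\end{proof}

The next lemma is \cite[Proposition 1.3]{SS}. In it $m$ runs over fundamental discriminants.

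\begin{lemm}\label{SS}
There is a smooth function $V_0$, supported in $[3/4,2]$ and with $\sum_{j\ge0}V_0(x/2^j)=1$ for $x\ge1$, such that for $M,N\ge1$
\[
\sum_{M<|m|\le2M}\bigg|\sum_n\frac{\chi_m(n)}{n^{1/2+it}}V_0\Big(\frac nN\Big)\bigg|^4\ll(1+|t|)^2\Big(M+N^2\log\Big(2+\frac{N^2}M\Big)\Big)\log^6(2+MN).
\]
\end{lemm}

By Mellin inversion we may insert a factor $(n/N)^{-\sigma}$, for bounded $\sigma$. The approximate functional equation and a dyadic decomposition then give
\begin{equation}\label{fourth}
\sum_{1<|m|\le M}|L(\sigma+it,\chi_m)|^4\ll M(\log2M)^C(1+|t|)^C\qquad(1/2\le\sigma\le3/4).
\end{equation}

\subsection{Proof of Propositions \ref{twist} and \ref{four}.}

Let $\psi$ be a smooth even probability density supported in $[-1/100,1/100]$. We put
\begin{align*}
U&=D^{1/10},&G(u)&=\int\psi(\alpha)D^{\alpha u}d\alpha&&\text{if }k\le3,\\
U&=\exp((\log\log D)^4),&G(u)&=U^{-u}&&\text{if }k=4 .
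\end{align*}
In the first case $G(u)\ll_A(1+|u|\log D)^{-A}$ when $\Re u\ll1/\log D$. For every odd $d>0$ define
\[
\tilde L_d=\frac1{\pi i}\int_{(2)}H(u)d^{u/2}L(\hf+u,\chi_{8d})\,du,\qquad H(u)=\Big(\frac8\pi\Big)^{u/2}\frac{\Gamma(\frac14+\frac u2)}{\Gamma(\frac14)}\frac{G(u)}u .
\]
If $k\le3$ then $G$ is even, and the functional equation gives $\tilde L_d=L$ for square-free $d$.

If $k=4$, then $L-\tilde L$ is the same integral with $1-U^{-u}$ in place of $G(u)$, and there is no pole at $u=0$. Suppose that $M<8d\le2M$, and split the Dirichlet series by means of $V_0$. For the piece of length $N$, move to $\Re u=1$ if $N>\sqrt M$, to $\Re u=-1/4$ if $N<\sqrt M/U$, and to $\Re u=0$ otherwise. This produces the factors $\sqrt M/N$, $(NU/\sqrt M)^{1/4}$ and $\log U$ respectively, and there are $O(\log U)$ pieces of the third kind. Lemma \ref{SS} and Minkowski's inequality give
\[
\av{(L-\tilde L)^4}\ll(\log U)^8(\log D)^6\ll(\log D)^7 .
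\]

Let $\epsilon_0=U^{-c}$ with $c$ small. Let $\Phi$ be a smooth function supported in $[\epsilon_0,2]$, with $0\le\Phi\le1$ and $\Phi^{(j)}\ll_j\epsilon_0^{-j}$. For odd $l$ we shall evaluate
\[
I(l)=\sum_{d\ \mathrm{odd}}\mu^2(d)\Phi\Big(\frac dD\Big)\tilde L_d^k\,\chi_{8d}(l).
\]
We write $A\lessapprox A'$ for $A\ll A'(\epsilon_0^{-1}\log D)^C$, and use $\mu^2(d)=\sum_{a^2|d}\mu(a)$.

Moving to $\Re u=1/\log D$ and applying \eqref{fourth}, we see that the sum of $|\tilde L_{r^2d}|^k$ over odd square-free $d\le2D/r^2$ is $\lessapprox\tau(r)^4D/r^2$. Hence the terms with $a>U$ contribute $\lessapprox D\sum_{r>U}\tau(r)^5r^{-2}\lessapprox D/U$.

For $a\le U$ with $(a,2l)=1$, we apply Lemma \ref{poisson} to $\Psi(x)=\Phi(x)x^{(u_1+\dots+u_k)/2}$. The contribution of $a$ is
\begin{multline}\label{dual}
\frac{\mu(a)D}{2a^2(\pi i)^k}\int_{(2)}\!\cdots\!\int_{(2)}\bigg(\check\Psi(0)\Z_{1,a}(u,0)\\
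+\sum_h\frac1{2\pi i}\int_{(\sigma)}\Psi_h(s)\Big(\frac{a^2}{|h|D}\Big)^s\Z_{h,a}(u,s)\,ds\bigg)\prod_jH(u_j)D^{u_j/2}du_j,
\end{multline}
where $\sigma=1+1/\log D$ and
\[
\Z_{h,a}(u,s)=\sum_{(n_1\cdots n_k,2a)=1}\J_h(ln_1\cdots n_k;s)\prod_jn_j^{-1/2-u_j}.
\]
Let $E_p$ and $O_p$ be the values at $x=1$ of the even and odd parts of $\prod_j(1-xp^{-1/2-u_j})^{-1}$. The Euler factor of $\Z_{h,a}$ at a prime $p\nmid2al$ is
\begin{equation}\label{local}
1+\J_h(p^2;s)(E_p-1)+\J_h(p;s)O_p .
\end{equation}

\subsubsection{The terms $h\ne1$.}
Let $\chi$ be the primitive character which agrees with $(\frac h\cdot)$ on the positive odd integers. It is not principal. Suppose that $\Re u_j\ge1/2+2/\log D$. Then \eqref{local} equals $1+\chi(p)\sum_jp^{s-1-u_j}+O(p^{-2})$ if $p\nmid h$, and $1+O(p^{-1-2/\log D})$ if $p\mid h$. The primes dividing $l$ contribute $O(l^2)$. Thus $\Z_{h,a}$ is holomorphic in this region, and
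\[
\Z_{h,a}(u,s)\lessapprox l^2\tau(a)^C\prod_j|L(1+u_j-s,\chi)| .
\]
We move each $u_j$ to the line $1/2+2/\log D$, where $\prod_jG(u_j)D^{u_j/2}\ll DU^{-2}$ in all cases. By \eqref{fourth} and H\"older's inequality the sum over $h$ converges, at the cost of a power of $\log D$. Summing over $a\le U$, we obtain a total $\lessapprox l^2D/U$.

\subsubsection{The main terms.}
By \eqref{local}, $\Z_{1,a}(u,s)/\zeta(\omega)$ is holomorphic and $\ll l^2\tau(a)^C$ for $\Re u_j\ge0$ and $0\le\Re s\le1/5$. In the two remaining terms of \eqref{dual} we first move $s$ to $\Re s=1/\log D$, and then each $u_j$ to $\Re u_j=(j+1)/\log D$. No pole is crossed. We then extend the sum to all $a$, with an error $\lessapprox l^2D/U$.

For odd $p$, the definition of $\delta_p$ gives
\[
(1-p^{-2})\E\delta_p=1-p^{2s-2},\qquad(1-p^{-2})\E(\delta_px_p^\beta)=\J_1(p^\beta;s)\quad(\beta\ge1).
\]
It follows that
\[
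\sum_{(a,2l)=1}\mu(a)a^{2s-2}\Z_{1,a}(u,s)=\frac8{\pi^2}\zeta(\omega)\T_\omega(\lambda(l)).
\]
Finally we move $s$ to $\Re s=1/5$, crossing simple poles at $s=u_1,\dots,u_k$. The new integral is $\lessapprox l^2D^{4/5}$. If the exponent $c$ in $\epsilon_0$ is small enough, we conclude that
\begin{equation}\label{Il}
\frac{\pi^2}{4D}I(l)=\int\T_\omega(\lambda(l))\,d\nu+O(l^2U^{-1/2}).
\end{equation}
Here $\nu$ is a sum of $k+1$ measures, supported on $s=0$ and on $s=u_1,\dots,s=u_k$. Each is $D^z\tilde\Phi(1+z)\prod_jH(u_j)du_j$ times a function of $u$ which is independent of $D$ and $\Phi$.

On $s=0$ this function is a constant times the $B$ factors $\zeta(1+u_i+u_j)$, $i\le j$. On $s=u_1$ it consists of the $B-1$ factors $\zeta(1+u_j-u_1)$ and $\zeta(1+u_i+u_j)$, with $2\le i\le j$, and a factor $\ll|u_1|^{-1}(1+|u_1|)^C$ coming from $\Psi_1(u_1)$. The other pieces are similar. We bound $\zeta(1+2u_j)$ by $|u_j|^{-1}(1+|u_j|)^2$, and each of the other zeta factors by $(1+|\omega|)\log D$. This gives
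\begin{equation}\label{nu}
|d\nu|\ll\Big(\int\Phi\Big)(\log D)^{B-k}\prod_j|G(u_j)|e^{-|u_j|/2}\frac{|du_j|}{|u_j|^2}.
\end{equation}

\subsubsection{Completion of the proof.}
Choose $\Phi$ to be supported in $[\epsilon_0,1]$ and equal to $1$ on $[2\epsilon_0,1-\epsilon_0]$. The sum of $|\tilde L_d|^k$ over the $d$ in the family with $\Phi(d/D)\ne1$ is $\ll\epsilon_0^{1/4}D(\log D)^C$. For $k\le3$ this follows from \eqref{fourth} and H\"older's inequality. For $k=4$ we use \eqref{fourth} when $d\le2\epsilon_0D$. For the other $d$ we use \eqref{Il} and \eqref{nu}, with $l=1$ and a majorant of $[1-\epsilon_0,1]$ of mass $O(\epsilon_0)$.

The family has $4D/\pi^2+O(\sqrt D)$ members. So, by Lemma \ref{short},
\begin{equation}\label{gen}
\av{\tilde L^kF}=\int\T_\omega(F)\,d\nu+O(N^4U^{-c}\|F\|).
\end{equation}

Let $k\le3$. Then \eqref{nu} and \eqref{gen} give parts (a) and (b) of Proposition \ref{twist}. For (c), repeat the argument with $F=1$ and with $D^{1+t}$ in place of $D$, keeping $G$, $\Phi$ and the final lines of integration unchanged. This multiplies $d\nu$ by $D^{tz}$. Part (c) now follows from \eqref{mom}, part (a) and the estimate $\T_\omega(1)=\T_0(1)+O(|\omega|)$.

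Let $k=4$. Then \eqref{nu} gives $\int|\omega||d\nu|\ll(\log D)^9\log\log D$. So \eqref{gen} and \eqref{lip} give the formula in Proposition \ref{four}, with $c_4(D)=\int d\nu$. To evaluate $c_4(D)$ we take $F=1$, and use \eqref{mom} and $\av{\tilde L^4}\sim\av{L^4}$. \qed

\subsection{Proof of Proposition \ref{long}.}

Put $m=\lfloor(1-\epsilon)\ell\rfloor$ and $\eta=\epsilon/20$. We have $\E W\gg1$. For any fixed integer $a\geq1$, Lemmas \ref{short} and \ref{trunc} and \eqref{hoef} give $\av{W^a}\ll\E W^a\ll(\log D)^{C}$.

\subsubsection{The case $Y\ell\ge X^\eta$.}
Heath-Brown's large sieve \cite[Corollary 2]{HB} shows that, for every $\epsilon'>0$,
\[
\Big\langle\Big|\sum_{n\le D}c_n\chi_{8d}(n)\Big|^2\Big\rangle\ll_{\epsilon'}D^{\epsilon'}\sum_{n_1n_2=\square}|c_{n_1}c_{n_2}| .
\]
We apply this to $S_Y^m$, whose coefficients are non-negative. The sum on the right is then the $2m$-th moment of $S_Y$ for independent random signs $x_p$, which is at most $(Cm/Y)^m$ by \eqref{edge}. Hence $\PP_1(|S_Y|>\ell)\ll D^{\eta\epsilon/4}(C/Y\ell)^m$. By H\"older's inequality,
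\[
\PP_W(|S_Y|>\ell)\ll D^{\eta\epsilon/2}(C/Y\ell)^{(1-\epsilon/4)m}.
\]
Since $D^\eta\le(Y\ell)^\ell$, this is $\ll C^\ell(Y\ell)^{-(1-2\epsilon)\ell}$.

\subsubsection{The case $Y\ell<X^\eta$.}
Now the factor $D^{\epsilon'}$ is too large. We first replace the power of $S_Y$ by an elementary symmetric function.

Let $b_p$ be finitely many complex numbers, with sum $S$, elementary symmetric functions $e_n$, and $\sum|b_p|^2\le\beta^2$. Write $\prod(1+tb_p)=e^{tS}(1+\sum_{j\ge2}\gamma_jt^j)$. Since $|(1+w)e^{-w}|\le e^{|w|^2/2}$, Cauchy's estimate gives $|\gamma_j|\le2\beta^j$. Hence
\begin{equation}\label{sym}
|n!\,e_n-S^n|\le2\sum_{2\le j\le n}(n\beta)^j|S|^{n-j}\le\tfrac13\max(|S|,3n\beta)^n .
\end{equation}
Taking $b_p=v(p)x_p/\sqrt p$ and $F=(2m)!\,e_{2m}$, we obtain
\[
0\le S_Y^{2m}\le\tfrac32F+(Cm^2/Y)^m .
\]
We multiply this by $W\Psi(d/D)$, with $\Psi(x)=e^{-x^2}$, and sum over all odd integers $d$.

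Extend $\J_h$ to polynomials by linearity. Let $\E'$ refer to the model in which $x_p=0$ has probability $1/p$ instead of $1/(p+1)$. Then
\[
\J_1(W;s)=\E'\bigg(W\prod_{2<p\le X}\Big(1+x_p\frac{p^s-p^{-s}}{\sqrt p\,(1-1/p)}\Big)\bigg).
\]
The Euler factors of $\E'e^{k\Pi_j}$ and $\E e^{k\Pi_j}$ differ by $O(p^{-2})$. So Lemma \ref{trunc} and \eqref{abs} give
\begin{equation}\label{JW}
\J_1(W;s)\ll(1+|s|\log X)^C\,\E W\qquad(0\le\Re s\le1/\log D).
\end{equation}
By periodicity, $\sum_{d\ \mathrm{odd}}(\frac{8d}n)\Psi(d/D)=\frac D2\check\Psi(0)\J_1(n;0)+O(n)$. Hence $\sum_{d\ \mathrm{odd}}W\Psi(d/D)\ll D\,\E W$. By Markov's inequality, it now suffices to prove that
\begin{equation}\label{goal}
\frac1D\sum_{d\ \mathrm{odd}}WF\,\Psi\Big(\frac dD\Big)\ll(C/Y)^m\,\E W .
\end{equation}

We apply Lemma \ref{poisson}. As $W$ and $F$ involve disjoint sets of primes, $\J_h(WF;s)=\J_h(W;s)\J_h(F;s)$. Moreover $\J_h(F;s)$ is $(2m)!\,e_{2m}$, formed with the numbers
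\[
b_p=v(p)\Big(\frac hp\Big)\frac{p^s-p^{-s}}p .
\]
In particular $\J_1(F;0)=0$.

For $h=1$ we move to $\Re s=1/\log D$. There $\sum|b_p|\ll1/Y$, so $|\J_1(F;s)|\le(C/Y)^{2m}$. By the prime number theorem and partial summation,
\[
\sum_pb_p\ll\kappa(s):=\min\Big(1,\frac{(1+|s|)^2}{1+|s|\log X}\Big).
\]
Also $m(\sum|b_p|^2)^{1/2}\ll X^{\eta-1/4}\ll\kappa(s)$, so \eqref{sym} gives $|\J_1(F;s)|\le(C\kappa(s))^{2m}$. We take the geometric mean of the two bounds, and use \eqref{JW}. As $m$ is large, the term $h=1$ contributes
\[
\ll\Big(\frac CY\Big)^m\E W\int_{(1/\log D)}\frac{|ds|}{|s|(1+|s|\log X)}\ll\Big(\frac CY\Big)^m\E W\log\ell .
\]
The factor $\log\ell$ is absorbed by increasing $C$.

For $h\ne1$ we take $\Re s=1+\eta$. Then $|\J_h(n;s)|\le n^2$, so $\J_h(W;s)\ll D^\eta$ by Lemma \ref{short}. Put $\mathcal L=\log(X|h|(2+|s|))$. On GRH, $\sum_{p\le y}(\frac hp)p^{\pm i\Im s}\ll\sqrt y\,\mathcal L^2$ for $y\le X$. Partial summation and \eqref{sym} give
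\[
|\J_h(F;s)|\le\big(CmX^{1/2+\eta}\mathcal L^2\big)^{2m}.
\]
Since $\mathcal L^{4m}\le(8m/\eta)^{4m}e^{\eta\mathcal L/2}$, the integral and the sum over $h$ converge. Using $X^m\le D^{1-\epsilon}$ and $(Y\ell)^\ell\le D^\eta$, we see that these terms contribute
\[
\ll D^{-1}\ell^{12\ell}X^{(1+2\eta)m+\eta}\le D^{-\epsilon+15\eta}\le Y^{-\ell}.
\]
This proves \eqref{goal}. \qed

\section{Orthogonal family}

We need a standard consequence of Petersson's formula (cf. \cite{DFI}).

\begin{lemm}\label{bil}
Let $F_i=\sum_{n\le N_i}c_i(n)\lambda_f(n)$ for $i=1,2$, where $N_1N_2\le q^2$, and let $\|F_i\|^2=\sum|c_i(n)|^2$. Then
\[
\av{F_1F_2}=\sum_nc_1(n)c_2(n)+O\bigg(\log q\prod_{i=1,2}\Big(\frac{N_i}q+\frac{N_i^2}{q^2}\Big)^{1/2}\|F_i\|\bigg).
\]
\end{lemm}
\begin{proof}
We have
\[
\av{\lambda_f(m)\lambda_f(n)}=\delta_{m,n}-2\pi\sum_{q|r}\frac{S(m,n;r)}rJ_1\Big(\frac{4\pi\sqrt{mn}}r\Big).
\]
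Weil's bound and $J_1(x)\ll x$ dispose of $r>q^{10}$. For the other $r$ we expand $J_1$ in its power series. Opening the Kloosterman sum and applying Cauchy's inequality shows that the matrix $S(m,n;r)$, with $m\leq N_1$ and $n\leq N_2$, has norm at most $((r+N_1)(r+N_2))^{1/2}$. So each $r$ contributes $\ll r^{-2}\prod_i(N_i(r+N_i))^{1/2}\|F_i\|$, and we sum over $r$.
\end{proof}

\subsection{Proof of Proposition \ref{twist}.}

Let $G(u)=\int\psi(\alpha)q^{\alpha u}d\alpha$, and
\[
A_j=\frac1{2\pi i}\int_{(2)}\Gamma(1+u)^j\Big(\frac{\sqrt q}{2\pi}\Big)^{ju}L(f,\hf+u)^jG(u)\frac{du}u .
\]
For $k=2,3$ we take $\psi$ as in Section 4. If $\epsilon_f$ is the sign of the functional equation, then $L=(1+\epsilon_f)A_1$ and $L^2=2A_2$. Since $L=0$ when $\epsilon_f=-1$, we also have $L^3=4A_1A_2$. Up to a negligible error $A_j$ has length $q^{j/2+1/50}$, and its norm is $\ll(\log q)^C$. For $k=1$ we take instead a smooth probability density $\psi$ supported in $[3/5,4/5]$. The dual sum is then negligible, so $L=A_1+O(q^{-100})$, and $A_1$ has length $q^{1.31}$.

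We apply Lemma \ref{bil} to the pairs $(A_1,F)$, $(A_2,F)$ and $(A_2,A_1F)$. The error is $O(N^2q^{-1/10}\|F\|)$. The diagonal is the expectation of the same expression in the model, apart from a factor $1-q^{-1-2u}$ in the integral for $A_2$. Now
\[
\E\Big(F\prod_j\prod_pL_p(\hf+u_j)\Big)=\zeta(\omega)\T_\omega(F),
\]
where two of the $u_j$ are equal to the variable in $A_2$ if $k\geq2$. We move the lines to real part $1/\log q$, and discard the term $q^{-1-2u}$. This gives (b). Each of the $B$ zeta factors is $\ll\log q$, so (a) follows from the decay of $G$.

For (c), take $F=1$ and repeat the argument at a prime level $q'\in[q^{1+t},2q^{1+t}]$, with the same $G$. This multiplies $d\nu$ by $(q'/q)^z=q^{tz}+O(|\omega|)$, and we conclude as in Section 4. \qed

\subsection{Proof of Proposition \ref{four}.}

The twisted fourth moment of Kowalski, Michel and VanderKam \cite{KMV} is evaluated in the proof of \cite[Theorem O6]{BK}. For $n\le q^{1/20}$ the result is
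\[
\av{L^4\lambda_f(n)}=\frac{(\log q)^6}{360\zeta(2)}\frac{h(n)}{\sqrt n}+O\bigg(\frac{(\tau(n)\log2n)^C}{\sqrt n}(\log q)^5\bigg),
\]
where
\[
h(n)=\sum_{n_1n_2=n}\ \lim_{s\to1^+}\frac{\sum_m\tau(mn_1)\tau(mn_2)m^{-s}}{\sum_m\tau(m)^2m^{-s}} .
\]
We have $L_p(\hf)^2=(1-1/p)^{-1}\sum_j\tau(p^j)\lambda(p^j)p^{-j/2}$. By the Hecke relations, $\E\lambda(a)\lambda(a')\lambda(n)$ counts the ways of writing $a=mn_1$, $a'=mn_2$ and $n=n_1n_2$. Therefore $h(n)/\sqrt n=\T_0(\lambda(n))/\T_0(1)$.

We now sum against the coefficients of $F$. These are supported on $X$-smooth numbers, so by Cauchy's inequality the error is $\ll(\log X)^C(\log q)^5\|F\|$. \qed

\subsection{Proof of Proposition \ref{long}.}

Let $m=\lfloor(1-\epsilon)\ell\rfloor$. Then $WS_Y^{2m}$ is the square of a polynomial of length at most $q^{1-\epsilon/2}$. By Lemma \ref{bil}, independence and \eqref{edge},
\[
\av{WS_Y^{2m}}\ll\E W\cdot\E S_Y^{2m}\le(Cm/Y)^m\,\E W .
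\]
Markov's inequality gives the stronger form of the proposition for all $Y$. \qed

\section{Proofs of the theorems}

\subsection{Exponential moments.}

In this subsection and the next we assume GRH, and write the nontrivial zeros as $1/2+i\xi$. Put
\[
K_Y(t)=\int\varrho(\alpha)\operatorname{Ci}\big(|t|(1-\alpha/Y)\big)d\alpha,\qquad\N(y)=1+\sum_\xi\frac1{1+\xi^2\log^2y}.
\]
For $|t|\le1$ we have $K_Y(t)=\log|t|+O(1)$. Since $\operatorname{Ci}(t)=\sin t/t+O(t^{-2})$, for $|t|\ge1$ we have
\begin{equation}\label{K}
|K_Y(t)|\le\frac{1+O(1/Y+1/|t|)}{|t|},\qquad K_Y(t)\ll\frac Y{t^2},
\end{equation}
the second bound by partial integration.

Let $v$ be the function defining $\Pi(y,Y)$. The smoothed explicit formula of Bombieri and Hejhal \cite{BH}, on which the hybrid product of \cite{GHK} rests, reads
\[
-\frac{L'}L(s)=\sum_n\frac{\Lambda(n)b(n)v(n)}{n^s}-\sum_\rho\frac1{s-\rho}\int\varrho(\alpha)y^{(\rho-s)(1-\alpha/Y)}d\alpha,
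\]
where $\rho$ runs over all the zeros. We integrate from $1/2$ to $\infty$ and take real parts. For $y\ge\sqrt2$ the trivial zeros contribute $O(1)$, and so
\begin{equation}\label{hyb}
\log L=\Pi(y,Y)+\sum_\xi K_Y(\xi\log y)+O(1).
\end{equation}
If $L=0$, the difference of two such formulae remains valid, with the difference of the kernels defined at $\xi=0$ by continuity.

Put $\Pi(\infty)=\log L$. As $K_2(t)=\min(\log|t|,0)+O(1/(1+t^2))$, we deduce that
\begin{equation}\label{mono}
\Pi(y')-\Pi(y)\le C\N(y)\quad(y\le y'\le\infty),\qquad|\Pi(y^2)-\Pi(y)|\le C\N(y).
\end{equation}

Fix an even function $\phi$ with $\phi(t)\asymp1/(1+t^2)$ and $\int_0^\infty\phi=1$, such that $\hat\phi(x)=\int\phi(t)e^{-itx}dt$ is supported in $[-1,1]$. A suitable sum of two translates of Fej\'er's kernel will do. For $h\ge1/Q$, the explicit formula \cite[Theorem 5.12]{IK} gives
\begin{equation}\label{weil}
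\sum_\xi\phi(h\xi)\le\frac{\log Q+O(\log(2+1/h))}{\pi h}+R_h,
\end{equation}
where
\[
R_h=-\frac1{\pi h}\sum_n\frac{\Lambda(n)b(n)}{\sqrt n}\hat\phi\Big(\frac{\log n}h\Big).
\]
This is a prime sum of length $e^h$, with $v(n)\ll(\log n)/h$. In particular $\mu(R_h)\ll1$.

\begin{lemm}\label{smooth}
Fix $K>0$, let $1\le j\le j_0$, and let $\Delta$ be one of $\log L-\Pi_j$, $\Pi_1-\Pi_j$ and $\pm\Sigma_j$. Then $\av{e^{K\Delta}}_W\ll\ell_j^{\,C}$ for every weight $W$, where $C$ depends on $K$.
\end{lemm}
\begin{proof}
Trivially $\Delta\le Q$. Let $C\log\ell_j\le V\le Q$, and put $x=Q^{A/V}$ with $A$ large. We claim that
\[
\Delta\le R+O(\N(x)),
\]
with an absolute implied constant, for a prime sum $R$ of length at most $x$ with $\mu(R)\ll\log\ell_j$.

Suppose that $\Delta=\Pi(y')-\Pi(y)$ with $y\le y'$. By \eqref{mono}, and since $\N$ is decreasing, we may take $R=0$ if $x\le y$, $R=\Pi(x)-\Pi(y)$ if $y<x<y'$, and $R=\Delta$ if $x\ge y'$. If $\Delta=-\Sigma_j$, we take $R=\Delta$ if $x\ge y_j$, and otherwise $R=0$, using $\N(y_{j+1})\le4\N(y_j)$. This proves the claim.

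By \eqref{weil}, $\N(x)\ll1+V/A+|R_{\log x}|$. So Lemma \ref{tail} gives $\PP_W(\Delta>V)\ll e^{-2KV}$, and we integrate over $V$.
\end{proof}

The sharp cut-off at $X$ is responsible for the restriction in the next lemma.

\begin{lemm}\label{sharp}
For fixed $\kappa<\pi$ and every weight $W$ we have $\av{e^{\kappa|\Sigma_0|}}_W\ll1$. If $X\le(\log Q)^9$, this holds for fixed $\kappa<9\pi/7$.
\end{lemm}
\begin{proof}
Let $\kappa'<\pi$ be close to $\pi$. We choose $\epsilon$ to be small, then $A$ to be large, and estimate $\PP_W(|\Sigma_0|>V)$. Lemma \ref{tail} applies directly if $C\le V\le A\ell$. Since $|\Sigma_0|\le4\sqrt X$, we may suppose that $A\ell\le V\le4\sqrt X$. Put
\[
Y=\min(e^{\kappa'V/\ell},X^{2/3}),\qquad h_0=\frac{A\log Q}V,\qquad h_1=\frac{\epsilon\log X}Y,
\]
so that $1/X\le h_1\le h_0\le\log X$. With $t=\xi\log X$, we have
\[
|K_2(t/2)-K_Y(t)|\le\frac{1+O(\epsilon)}{\log X}\int_{h_1}^{h_0}\phi(h\xi)\,dh+C_\epsilon\phi(h_0\xi)+\frac CY\phi(h_1\xi).
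\]
Indeed, the left side is bounded, so the second term suffices if $|\xi|\le1/\epsilon h_0$. By \eqref{K}, the third term suffices if $|t|>Y$. In the remaining range $1/\epsilon\le|t|\le Y$, so the left side is at most $(1+O(\epsilon))/|t|$, while the integral is at least $|\xi|^{-1}\int_\epsilon^{1/\epsilon}\phi$.

We sum over the zeros, using \eqref{hyb} and \eqref{weil}. This gives
\[
|\Pi(X,Y)-\Pi_1|\le\frac{1+O(\epsilon)}\pi\,\ell\log Y+O_\epsilon(V/A)+R,
\]
where $R$ is a prime sum of length $Q^{A/V}$ with $\mu(R)\ll_\epsilon1$. Since $\ell\log Y\le\kappa'V$, it follows that
\[
|\Sigma_0|\le(1-2\epsilon)V+R+|S_Y| .
\]
So $|\Sigma_0|>V$ implies that $R>\epsilon V$ or $|S_Y|>\ell$. The first event is covered by Lemma \ref{tail}. By \eqref{edge}, the second is empty if $Y=X^{2/3}$. Otherwise Proposition \ref{long} bounds its measure by
\[
C^\ell Y^{-(1-2\epsilon)\ell}\le e^{-(1-3\epsilon)\kappa'V}.
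\]
This proves the first claim.

If $X\le(\log Q)^9$, the stronger form of Proposition \ref{long} applies. By \eqref{edge} the second event is now empty unless $Y\le\ell^{7/2+\epsilon}$, in which case $Y\ell\ge Y^{9/7-\epsilon}$. This gives the second claim.
\end{proof}

\subsection{Proof of Theorems \ref{S3} and \ref{O3}.}

Choose $\delta>0$ with $(1+\delta)^2k<\pi$, and put $M^\pm=\prod_{j\ge0}M_j^\pm$.

\subsubsection{The Euler product.}
We have
\[
P_X^k-M^+=\sum_{j<j_0}W_j\,(e^{k\Sigma_j}-M_j^+)\,e^{k(\Pi_0-\Pi_j)},
\]
and $\Pi_0-\Pi_j=\Sigma_0+(\Pi_1-\Pi_j)$ for $j\ge1$. We use \eqref{taylor}, and then H\"older's inequality for $\av{\cdot}_{W_j}$, with the exponent $1+\delta$ on the factor involving $\Sigma_0$. By Lemmas \ref{smooth} and \ref{sharp}, the average of the $j$-th term is
\[
\ll(1+\delta)^{-m_j}\ell_j^{\,C}\,\E W_j .
\]
By \eqref{hoef} we have $\E W_j\ll\E e^{k\Pi_{j+1}}\ll\ell_j^{\,C}\,\E P_X^k$. So the sum over $j$ is $O(\theta^2\E P_X^k)$. Lemmas \ref{short} and \ref{trunc} give $\av{M^+}=(1+O(\theta^2))\E P_X^k$, and Lemma \ref{euler} completes the evaluation of $\av{P_X^k}$.

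\subsubsection{Reduction to a twisted moment.}
For $Z_X$ we telescope in the opposite order,
\[
Z_X^k-L^kM^-=\sum_{j<j_0}e^{k(\log L-\Pi_{j+1})}\,(e^{-k\Sigma_j}-M_j^-)\prod_{i<j}M_i^- .
\]
By Lemmas \ref{short} and \ref{trunc} and \eqref{hoef}, the last product has mean square $\ll\ell_j^{\,C}$. It is absent when $j=0$. We apply \eqref{taylor} and H\"older's inequality as before, now with $W=1$. The $j$-th term has average $\ll(1+\delta)^{-m_j}\ell_j^{\,C}$. Hence, by Proposition \ref{twist}(b),
\begin{equation}\label{red}
\av{Z_X^k}=\int\T_\omega(M^-)\,d\nu+O(\theta^2).
\end{equation}

\subsubsection{The main term.}
Let $\omega$ lie in the support of $\nu$, and put $\Theta=|\omega|\log X$. We claim that
\begin{equation}\label{main}
\frac{\T_\omega(M^-)}{\T_0(P_X^{-k})}=X^{2kz}+O\big((X^{-1/2}+|\omega|+\theta^2+\Theta^2)(1+\Theta)^C\big).
\end{equation}
By \eqref{wp}, the primes $p>X$ contribute a factor $1+O(X^{-1/2})$. For $p\le X$ put $\beta_p=\sum_jp^{-u_j}+p^s-p^{-s}$. Using \eqref{wp} once more, we have
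\[
w_p(\omega)=1+\frac{\beta_px_p}{\sqrt p}+O\Big(\frac1p\Big),\qquad\E\big(w_p(\omega)P_{X,p}^{-k}\big)=\E P_{X,p}^{-k}-\frac{k\beta_p}p+O(p^{-3/2}).
\]
Both error terms are holomorphic, and satisfy these bounds, for $|\Re\omega|\le c/\log p$. By Cauchy's formula, the change in each of them between $0$ and $\omega$ satisfies the same bound multiplied by $\min(1,|\omega|\log p)$.

It follows that \eqref{abs} applies to $1+\varepsilon_p=w_p(\omega)/w_p(0)$, and gives
\[
\E\Big(P_X^{-k}\prod_{p\le X}|w_p(\omega)|\Big)\ll(1+\Theta)^C\,\T_0(P_X^{-k}).
\]
The function being averaged here is proportional to the density of a tilt. So by Lemma \ref{trunc} we may replace $M^-$ by $P_X^{-k}$ in \eqref{main}. The last estimate then proves \eqref{main} when $\Theta\ge1$.

If $\Theta<1$, then $\beta_p=k-2z\log p+O(|\omega|^2\log^2p)$, and so
\[
\frac{\E(w_p(\omega)P_{X,p}^{-k})}{\E(w_p(0)P_{X,p}^{-k})}=1+\frac{2kz\log p}p+O\bigg(\frac{|\omega|\log p}{p^{3/2}}+\frac{|\omega|^2\log^2p}p\bigg).
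\]
The product over $p\le X$ is $X^{2kz}+O(|\omega|+\Theta^2)$, which proves \eqref{main}.

We insert \eqref{main} into \eqref{red}, and use \eqref{T0} and parts (a) and (c) of Proposition \ref{twist}, with $t=2k\theta$. This gives
\[
\av{Z_X^k}=g_k\bigg(\frac{\log Q}{e^\gamma\log X}\bigg)^B\big((1+2k\theta)^B+O(\theta^2)+o(1)\big).
\]
Since $2kB=k^2(k\pm1)$, this is the stated formula. The assertions about \eqref{split} follow from \eqref{mom}, provided that $\theta_0$ is small enough. \qed

\subsection{Proof of Theorems \ref{S1}, \ref{S2}, \ref{O1} and \ref{O2}.}

Let $k\le4$ and $X\le(\log Q)^9$, so that $\mu(\Pi_0)\ll\log\log\log Q$. We call a quantity \emph{negligible} if it is $O_K((\log Q)^{-K})$ for every $K$.

\subsubsection{The average over $\G$.}
This part is unconditional. By Lemma \ref{tail}, the complement of $\G$ has negligible measure. Let $m=\lceil(\log\log Q)^2\rceil$ and $r=\lceil\log\log Q\rceil$, and now put
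\[
M^\pm=T_m(\pm k\Pi_0),\qquad F^\pm=M^\pm\bigg(\frac{4\Pi_0}{\log\log Q}\bigg)^{2r}.
\]
These are non-negative polynomials of length $\exp(O((\log\log Q)^3))$, and $F^\pm\ge M^\pm$ outside $\G$. By \eqref{taylor} and \eqref{hoef}, $M^\pm-P_X^{\pm k}$ is negligible on $\G$ and has negligible norm. Also $\|M^\pm\|\ll(\log X)^C$, and $\E(F^\pm)^4$ is negligible.

By Lemma \ref{short}, $\av{F^+}$ is negligible. So is $\av{|\tilde L|^kF^-}$. For $k\le3$ this follows from H\"older's inequality, Lemma \ref{short} and the fourth moment \eqref{mom}. For $k=4$ it follows from Proposition \ref{four} and \eqref{lip}. Hence Lemmas \ref{short} and \ref{euler} give
\[
\av{P_X^k\mathbf 1_\G}\sim\av{M^+}\sim a_k(e^\gamma\log X)^B,
\]
while Proposition \ref{four} and \eqref{T0} give
\[
\av{\tilde L^kP_X^{-k}\mathbf 1_\G}=c_k(Q)\T_0(P_X^{-k})+O\big((\log Q)^{B-1/3}\big)\sim g_k\bigg(\frac{\log Q}{e^\gamma\log X}\bigg)^B .
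\]
In the one case in which $\tilde L\neq L$, we have $\av{(L-\tilde L)^4P_X^{-4}\mathbf 1_\G}\ll(\log D)^8$. So Minkowski's inequality allows us to replace $\tilde L$ by $L$.

If $X\le(\log\log D)^2$, then $\Pi_0\ll\sqrt X/\log X=o(\log\log D)$, and $\G$ is the whole family. This proves the unconditional assertions of Theorem \ref{S2}.

\subsubsection{The complement of $\G$.}
We shall show that
\begin{equation}\label{expo}
\av{e^{\kappa|\Pi_0|}}\ll(\log Q)^C,
\end{equation}
with $\kappa=13$ if $X\le c(\log Q\log\log Q)^2$, and with some $\kappa>4$ on GRH. This suffices, by H\"older's inequality, since the complement of $\G$ has negligible measure. For $k\le3$ we use the fourth moment of $L$, noting that $3/4+3/13<1$. For $k=4$ we use $\av{L^K}\ll(\log Q)^{C}$ with $K$ large, which is the case $j=j_0$ of Lemma \ref{smooth}.

Suppose that $X\le c(\log Q\log\log Q)^2$. Lemma \ref{tail} gives $\PP_1(|\Pi_0|>V)\ll e^{-14V}$ for $\log\log Q\le V\le\ell$. Lemma \ref{short} and \eqref{hoef} give
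\[
\PP_1(|\Pi_0|>\ell)\ll\big(C\mu(\Pi_0)/\ell\big)^{\lfloor\ell/20\rfloor}\ll Q^{-1/50}.
\]
Moreover $\Pi_0\ll\sqrt X/\log X\ll\sqrt c\,\log Q$. So \eqref{expo} holds with $\kappa=13$ if $c$ is small enough.

Now assume GRH. We have $|\Pi_0|\le|\Sigma_0|+\dots+|\Sigma_4|+|\Pi_5|$. Since $|\Pi_5|\le4X^{1/64}\le\ell$, Lemma \ref{tail} bounds every exponential moment of $|\Pi_5|$ by a power of $\log Q$. As $9\pi/7>4$, \eqref{expo} follows from Lemmas \ref{smooth} and \ref{sharp} and H\"older's inequality. \qed

\subsection{Proof of Theorem \ref{S4}.}

For (i), suppose that there is no such prime, and take $D=d$. Then
\[
\log P_X(\chi_{8d})\ge\sum_{p\le X,\ p\nmid2d}p^{-1/2}=(\sqrt C+o(1))\log D .
\]
As $k\sqrt C>1$, this single character contradicts \eqref{P} when $d$ is large.

For (ii), fix $d$. By positivity, \eqref{P} and \eqref{Z} show that $P_X(\chi_{8d})^2$ and $Z_X(\chi_{8d})^2$ are both $O(D^2)$. Since $L(\hf,\chi_{8d})\ne0$, it follows that
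\[
\sum_{n\le X}\frac{\Lambda(n)\chi_{8d}(n)}{\sqrt n\log n}\ll_d\log D=X^{1/A}
\]
for all large $X$. By partial summation, the Dirichlet series for $\log L(s,\chi_{8d})$ converges for $\Re s>1/2+1/A$, so there are no zeros in this half-plane. \qed

\end{document}
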